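\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
{\Large\bf ON THE NONLINEAR STABILITY OF A\\[5pt]
REPULSIVE GRAVITY PHASE\\[5pt]}
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A free scalar field with negative energy makes an open Friedmann Universe bounce. From a linear analysis, Batista, Fabris and Gon\c{c}alves concluded that this bounce is unstable, with or without radiation. We prove that it is stable under the full Einstein equations, with no symmetry assumption. Without radiation, the spatial section may be hyperbolic space or any closed hyperbolic manifold. A perturbation introduced at scale factor $a_i$ leads to a geodesically complete bounce if it is small compared with $a_i^{-\beta}$, uniformly in $a_i$. Here $\beta$ is any number above $1+\sqrt{\max(0,1-\lambda_1)}$, where $\lambda_1$ is the spectral gap of the section, and this value is optimal for the amplification estimate. We also construct complete bounces with gravitational and scalar waves prescribed in the infinite past. On hyperbolic space, stability persists when an irrotational radiative fluid is added: no shock forms and the density contrast decays. The same proof gives the future stability of the ordinary open radiation Universe.
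\vspace{0.5cm}

PACS number(s): 04.20.Ex, 04.20.Dw, 98.80.Jk
\end{abstract}

\section{Introduction}

An open Friedmann Universe can pass from contraction to expansion only if gravity is repulsive for some time. The simplest source of such a phase is a free scalar field with the wrong sign of the energy. Batista, Fabris and Gon\c{c}alves \cite{bfg} perturbed the resulting bounce to first order. They found that a scalar perturbation is larger at the bounce the earlier it is created, and diverges if it comes from the infinite past. With radiation added, their numerical integration diverged in finite time. They concluded that homogeneity does not survive the repulsive phase. Our question is whether this is what the nonlinear equations predict.

Later work on bounces driven by such a field has been linear \cite{peter,allen,bozza} or numerical \cite{xue,corman}. The simulations of \cite{xue} show that small inhomogeneities can cross a bounce and that large ones can disrupt it. For fields of opposite energies in flat space-time, small-data stability is reviewed in \cite{held}. We know of no global nonlinear stability theorem for a bounce of this kind.

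The closest rigorous results concern the expanding Milne Universe. Its future stability was proved in vacuum by Andersson and Moncrief \cite{am}. Massless scalar fields of positive energy were included on closed sections by Branding, Fajman and Kr\"oncke \cite{bfk} and by Fajman and Urban \cite{fu}, and on hyperbolic space by Wang and Yuan \cite{wy}. Together with Cauchy stability, these methods could presumably treat data given at one fixed time in the model without radiation. But they control only the direction of expansion, whereas the objection of \cite{bfg} concerns an arbitrarily long contraction. Radiation is a separate difficulty. The Milne Universe is known to be stable with a fluid $p=w\rho$ for $0<w<1/3$ \cite{foow}, and the Einstein--de Sitter Universe with a polytropic fluid \cite{bfw}. For $w=1/3$, arbitrarily small perturbations form shocks on flat backgrounds with non-accelerated expansion \cite{speck}.

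We obtain three results. Theorem 1 proves global nonlinear stability of the bounce, with an estimate that is uniform in the time at which the perturbation is introduced. Theorem 2 constructs complete bounces from waves prescribed in the infinite past, and implies that the exponent in Theorem 1 is optimal. Theorem 3 proves global nonlinear stability on hyperbolic space in the presence of radiation. To our knowledge the last result is new even when the scalar field is removed.

The main tool is a wave gauge in which all components of the perturbation obey one self-adjoint wave equation, up to terms that are integrable in time. This equation can be estimated equally well in contraction and in expansion. To first order, our gauge condition is the analogue of the one used by Tsamis and Woodard in de Sitter space \cite{tw}. Gauge source functions were used for cosmological stability by Ringstr\"om \cite{ring}. For the fluid we combine energy and dispersive estimates in the manner of \cite{kp}.

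Section 2 describes the model. In section 3 we derive the reduced equations, prove Theorems 1 and 2, and compute the linear effect of the bounce on each oscillating mode. Section 4 treats the radiative fluid, and section 5 contains our conclusions.

\section{The scalar field model}

We use the signature $(-+++)$, set $8\pi G=1$ and write $\phi_\mu=\partial_\mu\phi$. The physical metric $\tilde g$ obeys
\begin{equation}\label{fe}
\tilde R_{\mu\nu}=-\phi_\mu\phi_\nu+T_{\mu\nu},\qquad
\tilde\Box\phi=0,\qquad \tilde\nabla^\mu(X\chi_\mu)=0,
\end{equation}
where $X=-\tilde g^{\mu\nu}\chi_\mu\chi_\nu$ and $T_{\mu\nu}=c\,(4X\chi_\mu\chi_\nu+X^2\tilde g_{\mu\nu})$. For $c>0$, $\chi$ is the potential of an irrotational fluid with $\rho=3p=3cX^2$. For $c=0$ we drop $\chi$.

Let $(M,\gamma)$ be $\HH$ or a closed connected 3-manifold of curvature $-1$. We take $c>0$ only on $\HH$. With $\hat g=-d\eta^2+\gamma$, the bouncing solutions of \cite{bfg} are, in a suitable unit of length,
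\begin{equation}\label{bg}
\tilde g=a^2\hat g,\qquad a^2=\sqrt{1+c^2/4}\,\cosh2\eta-\frac c2,\qquad
\bar\phi'=\frac{\sqrt6}{a^2},\qquad \chi=\eta .
\end{equation}
A prime denotes $\partial_\eta$, and $\simeq$ will denote equality up to factors bounded above and below. Thus $a\simeq e^{|\eta|}$, and $\cH=a'/a$ satisfies
\begin{equation}\label{H}
\cH^2=1+\frac c{a^2}-\frac1{a^4},\qquad \cH'=\frac2{a^4}-\frac c{a^2},\qquad \frac{a''}a=1+\frac1{a^4}.
\end{equation}

From now on $a$ is the fixed function (\ref{bg}). A general solution is written
\[
\tilde g=a^2g,\qquad g=\hat g+h,\qquad \phi=\bar\phi+\psi,\qquad \chi=\eta+\zeta .
\]
The connections of $\hat g$ and $g$ are $\nabla$ and $D$, and $\Delta=\gamma^{ij}\nabla_i\nabla_j$. We write $\partial f$ for all the derivatives $\nabla_\mu f$ and $\nabla_xf$ for the spatial ones. Tensors are measured with $d\eta^2+\gamma$. The norm of $H^k(M)$ is $\|\cdot\|_k$, and \emph{smooth} means that all these norms are finite. We put
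\begin{equation}
[f]_k=\|f\|_{k+1}+\|f'\|_k,\qquad J=(h,\partial h,\partial\psi),\qquad N(\eta)=\|J(\eta)\|_4 .
\end{equation}
The number $N$ is the size of the perturbation. By Sobolev's inequality it bounds $J$ and two spatial derivatives of $J$ pointwise.

On a closed $M$ let $\Pi$ subtract the mean of a function, and let $\lambda_1$ be the first positive eigenvalue of $-\Delta$. On $\HH$ let $\Pi=1$ and $\lambda_1=1$, the bottom of the spectrum. Define
\begin{equation}
\sigma=\sqrt{\max(0,1-\lambda_1)}\in[0,1).
\end{equation}
On a closed $M$ the equation $\tilde\Box\phi=0$ conserves a charge. A rescaling $\tilde g\to\ell^2\tilde g$ multiplies the charge by $\ell^2$, so we fix the unit of length by giving it its background value:
\begin{equation}\label{charge}
-a^2\int_M\sqrt{\det g/\det\hat g}\;g^{0\mu}\phi_\mu\,dv_\gamma=\sqrt6\,{\rm Vol}(M).
\end{equation}

\section{Evolution of nonlinear perturbations}

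\subsection{The reduced equations}

In this subsection and the next, $c\ge0$. Let $\omega=\ln a$, let $\Gamma=D-\nabla$ be the difference of the two connections, and set $V^\lambda=g^{\mu\nu}\Gamma^\lambda_{\mu\nu}$. Our gauge condition is $Z=0$, where
\begin{equation}\label{Z}
Z=V-2\,{\rm grad}_g\,\omega-2\cH\,\partial_\eta .
\end{equation}
We keep the two matter equations and replace the first equation in (\ref{fe}) by
\begin{equation}\label{red}
\tilde R_{\mu\nu}+\phi_\mu\phi_\nu-T_{\mu\nu}=\tfrac12(\cL_Zg)_{\mu\nu}+Z(\omega)\,g_{\mu\nu}.
\end{equation}
We call this the reduced system. To make it explicit, insert
\begin{align*}
\tilde R_{\mu\nu}&=R_{\mu\nu}[g]-2D_\mu\omega_\nu+2\omega_\mu\omega_\nu-(\Box_g\omega+2|d\omega|_g^2)\,g_{\mu\nu},\\
\Box_g\omega&=g^{00}\cH'-V(\omega),\qquad Z(\omega)=V(\omega)-2|d\omega|_g^2-2\cH^2 .
\end{align*}
The Hessian of $\omega$ and the terms $V(\omega)$ cancel, and (\ref{red}) becomes
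\begin{equation}\label{red2}
\begin{split}
R_{\mu\nu}[g]-\tfrac12(\cL_Vg)_{\mu\nu}&+\cH h'_{\mu\nu}+2\cH^2(\gamma+h)_{\mu\nu}\\
&+\cH'\big(\delta^0_\mu g_{0\nu}+\delta^0_\nu g_{0\mu}-g^{00}g_{\mu\nu}\big)=T_{\mu\nu}-\phi_\mu\phi_\nu .
\end{split}
\end{equation}
Here $T_{\mu\nu}=ca^{-2}(4Y\chi_\mu\chi_\nu+Y^2g_{\mu\nu})$ with $Y=-g^{\mu\nu}\chi_\mu\chi_\nu$.

The first two terms form the Ricci--DeTurck operator, whose linearization is half the Lichnerowicz operator of $\hat g$:
\[
2R_{\mu\nu}[g]-(\cL_Vg)_{\mu\nu}=-g^{\alpha\beta}\nabla_\alpha\nabla_\beta h_{\mu\nu}+2\hat R_{\mu\nu}-2\hat R_{\mu\alpha\nu\beta}h^{\alpha\beta}+2\hat R^\alpha{}_{(\mu}h_{\nu)\alpha}+O(|h|^2+|\partial h|^2).
\]
The curvature of $\hat g$ is purely spatial, with $\hat R_{ij}=-2\gamma_{ij}$ and $\hat R_{ikjl}h^{kl}=h_{ij}-\gamma_{ij}\,{\rm tr}_\gamma h$. The curvature terms linear in $h$ combine with the term $4h$ from twice (\ref{red2}) into $\cM h$, where
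\begin{equation}
(\cM h)_{00}=4h_{00},\qquad(\cM h)_{0i}=2h_{0i},\qquad(\cM h)_{ij}=-2h_{ij}+2\gamma_{ij}\,{\rm tr}_\gamma h .
\end{equation}
For the scalar field, $a^2\tilde\Box\phi=g^{\mu\nu}\nabla_\mu\nabla_\nu\phi-2\cH\phi'-Z(\phi)$. Hence
\begin{equation}\label{psi}
g^{\mu\nu}\nabla_\mu\nabla_\nu\psi-2\cH\psi'=Z(\psi)+Z^0\bar\phi'-(g^{00}+1)\bar\phi'' .
\end{equation}

Let $U=(h,\psi)$, and let $L=-\Delta+\cM$ on $h$ and $L=-\Delta$ on $\psi$. The quantities $\cH^2-1$, $\cH'$, $\bar\phi'$, $\bar\phi''$ and $T_{\mu\nu}$ all carry a factor $a^{-2}$. Subtracting the background and dividing by $-g^{00}$, we obtain from (\ref{red2}) and (\ref{psi})
\begin{equation}\label{U}
U''+2\cH U'+LU=A^{i\mu}\nabla_i\nabla_\mu U+Q+a^{-2}B .
\end{equation}
The coefficients $A^{i0}=-2g^{i0}/g^{00}$ and $A^{ij}=-g^{ij}/g^{00}-\gamma^{ij}$ vanish at $h=0$. The function $Q(J)$ vanishes to second order at the origin, and $B(J,\partial\zeta)$ vanishes at the origin. Both are $C^\infty$ there, with bounds independent of $\eta$ and of the point of $M$.

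The fluid equation is conformally invariant and reads
\[
(Yg^{\mu\nu}-2\chi^\mu\chi^\nu)(\nabla_\mu\nabla_\nu\zeta-\Gamma^\lambda_{\mu\nu}\chi_\lambda)=0,\qquad \chi^\mu=g^{\mu\nu}\chi_\nu .
\]
Solving for $\zeta''$ gives
\begin{equation}\label{zeta}
\zeta''-\tfrac13\Delta\zeta=\tilde A^{i\mu}\nabla_i\nabla_\mu\zeta+\tilde F .
\end{equation}
Here $\tilde A(h,\partial\zeta)$ vanishes at the origin, and $\tilde F$ is linear in $\partial h$ with coefficients depending on $(h,\partial\zeta)$.

Equations (\ref{U}) and (\ref{zeta}) are quasilinear wave equations with diagonal principal part. We use the standard local theory \cite{hkm}, which extends to $M$ by finite speed of propagation. For a small fixed $\delta>0$, smooth data with $N+[\zeta]_4<\delta$ have a unique smooth solution, and it continues as long as this inequality holds. All estimates below are made in this regime.

The key property of $L$ is that
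\begin{equation}\label{gap}
L\ge1\quad\mbox{on metric perturbations.}
\end{equation}
This is clear for $h_{00}$, $h_{0i}$ and the spatial trace, where $\cM$ equals $4$, $2$ and $4$. On a traceless spatial tensor $f$ we have $L=-\Delta-2$. Commuting derivatives gives Koiso's identity \cite{koiso},
\[
\int_M|\nabla_xf|^2-3\int_M|f|^2=\frac12\int_M|\nabla_if_{jk}-\nabla_jf_{ik}|^2+\int_M|\nabla^if_{ij}|^2\ge0,
\]
which proves (\ref{gap}).

We now remove the friction term by setting
\[
u=a\,(h,\Pi\psi),\qquad P=L-1\ge-\sigma^2 .
\]
On a closed $M$, (\ref{charge}) gives $\int\psi'=\int O(|h|)(|\bar\phi'|+|\partial\psi|)$, so the mean of $\psi'$ is at most $C\|h\|_0$. With Poincar\'e's inequality, this shows that for either kind of section
\begin{equation}\label{equiv}
[u]_k\simeq a\,\|J\|_k
\end{equation}
uniformly in $\eta$. By (\ref{H}) and (\ref{U}),
\begin{equation}\label{u}
u''+Pu=A^{i\mu}\nabla_i\nabla_\mu u+F,\qquad F=aQ+a^{-1}B+a^{-4}u-\cH A^{i0}\nabla_iu .
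\end{equation}
On a closed $M$, the mean of the right side is to be subtracted in the scalar component, and we include this constant in $F$. Moser's product and composition inequalities \cite{taylor} give, for $k\ge3$,
\begin{equation}\label{F}
\|A\|_k\le C_ka^{-1}[u]_k,\qquad \|F\|_k\le C_k(N+a^{-2})[u]_k+C_ka^{-1}[\zeta]_k .
\end{equation}

\subsection{Energy, gauge propagation and completeness}

One inequality serves for all our wave equations.

\begin{lemma}
Let $v''+P_0v=A^{i\mu}\nabla_i\nabla_\mu v+F$. Here $P_0=-b\Delta+\cM_0$ with $b>0$ and $\cM_0$ parallel and symmetric, $A^{ij}$ is symmetric, and $\|A\|_{L^\infty}$ is small. Let $\kappa\ge0$ be such that $P_0+\kappa^2$ has a positive lower bound on a $\Delta$-invariant space containing $v$. For each even $k\ge0$ there is an energy $E_k\simeq[v]_k$ with
\begin{equation}\label{en}
|E_k'|\le(\kappa+C_k\alpha)E_k+C_k\|F\|_k+C_k\|A\|_k\|\nabla_x\partial v\|_{L^\infty},
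\end{equation}
where $\alpha=\|A\|_{L^\infty}+\|\partial A\|_{L^\infty}$. The last term is absent for $k=0$.
\end{lemma}

\begin{proof}
The operator $\Lambda=(1-\Delta)^{k/2}$ commutes with $P_0$. So $z=\Lambda v$ solves the same equation with source $F_z=\Lambda F+[\Lambda,A^{i\mu}\nabla_i\nabla_\mu]v$. By Moser's commutator inequality, the $L^2$ norm of the second term is at most $C_k(\alpha[v]_k+\|A\|_k\|\nabla_x\partial v\|_{L^\infty})$. It vanishes for $k=0$. Put
\[
E_k^2=\|z'\|_0^2+\langle(P_0+2\kappa^2)z,z\rangle+\int_MA^{ij}\nabla_iz\cdot\nabla_jz .
\]
The lower bound and ellipticity give $E_k\simeq[v]_k$. Integration by parts gives
\begin{align*}
\tfrac12(E_k^2)'={}&2\kappa^2\langle z,z'\rangle+\langle z',F_z\rangle\\
&+\int_M\Big(\tfrac12(A^{ij})'\,\nabla_iz\cdot\nabla_jz-(\nabla_iA^{ij})\,z'\cdot\nabla_jz-\tfrac12(\nabla_iA^{i0})|z'|^2\Big).
\end{align*}
The integral is bounded by $C\alpha E_k^2$. Since $P_0+2\kappa^2\ge\kappa^2$, we also have
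\[
2\kappa^2|\langle z,z'\rangle|\le\kappa\big(\|z'\|_0^2+\kappa^2\|z\|_0^2\big)\le(\kappa+C\alpha)E_k^2 .\qedhere
\]
\end{proof}

We call a smooth solution of $u''+Pu=0$, with scalar part in the range of $\Pi$, a \emph{free wave}. By the spectral theorem, the propagator $S(t)$ of free waves satisfies
\begin{equation}\label{free}
\|S(t)\|\le C_ke^{\kappa|t|}\quad\mbox{on }H^{k+1}\times H^k,\mbox{ for every }\kappa>\sigma .
\end{equation}

Next we check that the gauge propagates. By the Bianchi identity and the matter equations, the trace reversal of (\ref{red}),
\[
\Sigma_{\mu\nu}=D_{(\mu}Z_{\nu)}-\big(\tfrac12D_\lambda Z^\lambda+Z(\omega)\big)g_{\mu\nu},
\]
is divergence free for $\tilde g$. With indices moved by $g$, this means $D^\mu\Sigma_{\mu\nu}+2\omega^\mu\Sigma_{\mu\nu}-\omega_\nu\Sigma^\mu{}_\mu=0$, that is,
\[
\Box_gZ_\nu+2\omega^\mu D_\mu Z_\nu+\big(R_{\nu\mu}[g]-2D_\nu\omega_\mu+4\omega_\nu\omega_\mu\big)Z^\mu=0 .
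\]
Equation (\ref{U}) bounds $h''$ pointwise by $C(N+a^{-2})$. Therefore $y_\mu=aZ_\mu$ satisfies
\begin{equation}\label{y}
y''+P_Zy=A^{i\mu}\nabla_i\nabla_\mu y+F_Z,\qquad\|F_Z\|_0\le C(N+a^{-2})[y]_0,
\end{equation}
where $P_Z=-\Delta+3$ on $y_0$ and $P_Z=-\Delta+1$ on $y_i$. Lemma 1 with $k=\kappa=0$ gives
\begin{equation}\label{yest}
[y]_0(\eta)\le C\,[y]_0(s)\,\exp\Big(C\Big|\int_s^\eta(N+a^{-2})\Big|\Big).
\end{equation}
If $Z=0$ on a slice with unit normal $n$, the Einstein constraints there read $\Sigma_{\mu\nu}n^\nu=0$, which is equivalent to $Z'=0$. Then (\ref{yest}) gives $Z\equiv0$, and the solution satisfies (\ref{fe}).

We call smooth data at $\eta_i$ \emph{admissible} if they satisfy the constraints, the condition $Z=0$ and, for closed $M$, the normalization (\ref{charge}). The condition $Z=0$ is no restriction. Given an induced metric $\tilde\gamma$ and a second fundamental form $K$, take $h_{0\mu}=0$ and solve $Z=0$ algebraically for $h_{0\mu}'$. With this choice, uniformly in $\eta_i$,
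\[
N(\eta_i)\simeq\|a^{-2}\tilde\gamma-\gamma\|_5+\|a^{-1}K-\cH\gamma\|_4+\|\nabla_x\phi\|_4+\|a\,n(\phi)-\bar\phi'\|_4 .
\]

The geometric conclusions will follow from the next lemma.

\begin{lemma}
Suppose that a solution exists for all $\eta$ and satisfies $N\le C\eps a^{\kappa-1}$, with $\kappa<1$ and $\eps$ small. Then it is globally hyperbolic, and all its timelike and null geodesics are complete in both directions. Its curvature is $O(a^{-2})$ in orthonormal frames adapted to the slices. The slices contract everywhere for $\eta\le-C'\eps$ and expand everywhere for $\eta\ge C'\eps$.
\end{lemma}

We call such a solution a \emph{complete bounce}.

\begin{proof}
Causal curves have bounded speed with respect to $\gamma$, and $M$ is complete. So $\eta$ takes every real value on an inextendible causal curve, and the slices are Cauchy surfaces. Along a future directed causal geodesic with affine parameter $\tau$, the quantity $e=-\tilde g(\dot x,\partial_\eta)\simeq a^2\dot\eta$ obeys
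\[
\dot e=-\cH\,\tilde g(\dot x,\dot x)-\tfrac12a^2h'(\dot x,\dot x).
\]
Hence $|d(e^2)/d\eta|\le Ca^2+CNe^2$, with $C$ depending on the geodesic. Since $N$ is integrable, $e\le Ca$. Thus $d\tau/d\eta\ge a/C$, and $\tau$ is unbounded in both directions. The curvature bound holds because $\cH$, $\cH'$ and two derivatives of $h$ are bounded. Finally, the mean curvature of the slices is $a^{-1}(3\cH+O(N))$, and $\cH\simeq\tanh2\eta$.
\end{proof}

\subsection{Perturbations originated at a finite time}

In the rest of section 3 we take $c=0$, so that $a=\sqrt{\cosh2\eta}\ge1$.

\begin{theorem}
Fix $\kappa\in(\sigma,1)$. There are $\eps_0,C>0$, depending only on $M$ and $\kappa$, with the following property. Let admissible data be given at any time $\eta_i$, with
\begin{equation}
\eps:=a(\eta_i)^{1+\kappa}N(\eta_i)\le\eps_0 .
\end{equation}
Then their development is a complete bounce, and for all real $\eta$
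\begin{equation}\label{main}
N(\eta)\le C\,\frac{a(\eta_i)}{a(\eta)}\,e^{\kappa|\eta-\eta_i|}N(\eta_i)\le C^2\eps\,a(\eta)^{\kappa-1}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma 1 to (\ref{u}). We have $\alpha\le CN$ and $\|\nabla_x\partial u\|_{L^\infty}\le CaN$, so (\ref{F}) gives
\[
|E_4'|\le\big(\kappa+C(N+a^{-2})\big)E_4 .
\]
Consider the largest interval around $\eta_i$ on which the solution exists with $N<\delta$ and $|\int_{\eta_i}^\eta N|<1$. Since $a^{-2}$ is integrable on the whole line, on this interval
\[
E_4(\eta)\le Ce^{\kappa|\eta-\eta_i|}E_4(\eta_i),
\]
with $C$ independent of $\eta_i$. By (\ref{equiv}) this is the first inequality in (\ref{main}). The second follows from $e^{|\eta-\eta_i|}\le Ca(\eta)a(\eta_i)$. The function $a^{\kappa-1}$ is bounded and integrable. For small $\eps_0$ we therefore have $N\le\delta/2$ and $\int N\le1/2$ on the interval, so the interval is the whole line. The gauge propagates by (\ref{yest}), and Lemma 2 applies.
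\end{proof}

\subsection{Perturbations originated in the infinite past}

Call a free wave \emph{physical} if its metric part is spatial, transverse and traceless. Its scalar part is arbitrary. Such a wave carries the two polarizations of the gravitational field and the one of the scalar field.

\begin{theorem}
{\rm(i)} Fix $\theta$ with $-1<\theta<(1-\sigma)/2$. Let $u_-$ be a physical free wave such that $\eps_k=\sup_{\eta\le0}a^{-\theta}[u_-]_{k+1}$ is finite for every $k$, and let $\eps=\eps_4$ be sufficiently small. Then there is a complete bounce, satisfying $Z=0$ and (for closed $M$) condition {\rm(\ref{charge})}, such that
\begin{equation}\label{in}
[u-u_-]_4\le C\eps\,a^{2\theta-1}\qquad(\eta\le0).
\end{equation}
It is unique, up to an additive constant in $\phi$. If $\sigma<1/3$, and in particular on $\HH$, every physical free wave with sufficiently small $[u_-]_5(0)$ qualifies.

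{\rm(ii)} If $\sigma<\kappa<1/3$, then for each solution of Theorem 1 there are free waves $u_\pm$ with $[u-u_\pm]_3\le C\eps a^{2\kappa-1}$ for $\pm\eta\ge0$.
\end{theorem}

\begin{proof}
(i) Choose $\kappa$ with $\sigma<\kappa<\min(1,1-2\theta)$. For each positive integer $n$, solve the reduced system with $(u,u')=(u_-,u_-')$ at $\eta=-n$. On a closed $M$, the initial mean of $\psi'$ is fixed by (\ref{charge}), which the reduced system preserves. The constraints are not imposed at this stage. The difference $w=u-u_-$ satisfies
\[
w''+Pw=A^{i\mu}\nabla_i\nabla_\mu w+F+A^{i\mu}\nabla_i\nabla_\mu u_- .
\]
Suppose that $[w]_4\le\sqrt\eps\,a^\theta$ up to some time $\eta\le0$. Up to that time $N<\delta$ and
\[
N+a^{-2}\le Ca^{\theta-1},\qquad\|\nabla_x\partial w\|_{L^\infty}+\|\nabla_x\partial u_-\|_{L^\infty}\le Ca^\theta .
\]
Lemma 1 and (\ref{F}) then give, for the energies of $w$ with even $k\ge4$,
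\[
E_k'\le(\kappa+C_ka^{\theta-1})E_k+C_ka^{\theta-1}[u_-]_{k+1}.
\]
Since $a^{\theta-1}$ is integrable and $\kappa<1-2\theta$, it follows that
\begin{equation}\label{wk}
[w]_k\le C_k\eps_k\int_{-n}^\eta e^{\kappa(\eta-s)}e^{(1-2\theta)s}\,ds\le C_k'\eps_k\,a^{2\theta-1}.
\end{equation}
For $k=4$ and small $\eps$ this improves the assumption. So the solution reaches $\eta=0$, and (\ref{wk}) holds uniformly in $n$. On a closed $M$ we normalize $\psi(0)$ to have mean zero. The equations bound the higher time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence converges locally with all derivatives. The limit solves the reduced system for $\eta\le0$ and obeys the final bound in (\ref{wk}).

We now show that $Z=0$. The part of $Z_\mu$ linear in $h$ is
\[
\nabla^\nu h_{\mu\nu}-\tfrac12\nabla_\mu h^\nu{}_\nu-2\cH h_{0\mu},
\]
which vanishes on spatial transverse traceless tensors. Therefore
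\[
[y]_0\le C\big([w]_1+\|w''\|_0+aN^2\big)\le Ca^{2\theta-1},
\]
and this tends to zero as $\eta\to-\infty$. Letting $s\to-\infty$ in (\ref{yest}) gives $Z=0$. The data at $\eta=0$ are thus admissible, with $N(0)\le C\eps$. Theorem 1 continues them to a complete bounce.

For uniqueness, let $d=u_1-u_2$ be the difference of two solutions obeying (\ref{in}). Subtracting the two relations (\ref{charge}) when $M$ is closed, we get $\|J_1-J_2\|_0\le Ca^{-1}[d]_0$. Hence
\[
d''+Pd=A_1^{i\mu}\nabla_i\nabla_\mu d+F_d,\qquad \|F_d\|_0\le Ca^{\theta-1}[d]_0 ,
\]
where on a closed $M$ the mean of $A_1^{i\mu}\nabla_i\nabla_\mu d$ is estimated by an integration by parts. Lemma 1 gives $[d]_0(\eta)\le Ce^{\kappa(\eta-s)}e^{(1-2\theta)s}$, which tends to zero as $s\to-\infty$.

If $\sigma<1/3$, we may take $\sigma<\theta<(1-\sigma)/2$. Then (\ref{free}) gives $\eps_k\le C_k[u_-]_{k+1}(0)$.

(ii) The right side $G$ of (\ref{u}) satisfies $\|G\|_3\le C(N+a^{-2})[u]_4\le C\eps a^{2\kappa-1}$. Define
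\[
(u_\pm,u_\pm')(\eta)=(u,u')(\eta)+\int_\eta^{\pm\infty}S(\eta-s)\,(0,G(s))\,ds .
\]
By (\ref{free}) and $3\kappa<1$, the integral converges and obeys the stated bound. Lemma 1 gives $[u]_k\le C_ka^\kappa$ for every $k$, so the integral also converges in all higher norms. By Duhamel's formula $u_\pm$ are free waves.
\end{proof}

Theorem 1 bounds the amplification between $\eta_i$ and the bounce by $Ca(\eta_i)^\beta$, for every $\beta>1+\sigma$. This threshold is optimal.

\begin{corollary}
There is a complete bounce with $N(0)>0$ such that $a^\beta N\to0$ as $\eta\to-\infty$, for every $\beta<1+\sigma$. For such $\beta$, no uniform estimate $N(0)\le Ca(\eta_i)^\beta N(\eta_i)$ holds, however small its right side is assumed to be.
\end{corollary}

\begin{proof}
Apply Theorem 2 with $\theta=-\sigma$ to a small, nonzero, purely scalar wave. If $\sigma>0$, take a multiple of $e^{\sigma\eta}f$, where $-\Delta f=\lambda_1f$. If $\sigma=0$, take a wave with compact spectral support in $\{P\ge1\}$. In both cases $[u_-]_k\simeq a^{-\sigma}$ for $\eta\le0$. By (\ref{in}), $N\simeq a^{-1-\sigma}$ as $\eta\to-\infty$. If $N(0)$ were zero, (\ref{main}) would give $N\equiv0$.
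\end{proof}

\subsection{Tensor and scalar modes}

To first order, the effect of the bounce on a wave can be computed exactly. Consider a mode with $P=q^2$, $q>0$. For a tensor mode, (\ref{red2}) gives
\[
u''+\big(q^2-{\rm sech}^22\eta\big)u=0 .
\]
For a scalar mode, $-\Delta=1+q^2$ and $\delta p=\delta\rho$. The standard equations for the Bardeen potential $\Phi$ \cite{mfb} become
\[
\Phi''+6\cH\Phi'+(q^2+9)\Phi=0,\qquad\Phi'+\cH\Phi=-\tfrac12\bar\phi'\,\delta\phi .
\]
With $v=a^3\Phi$ they read
\[
v''+\big(q^2+3\,{\rm sech}^22\eta\big)v=0,\qquad a\,\delta\phi=-\sqrt{2/3}\,(v'-2\cH v).
\]
The second relation multiplies the amplitude of $v$ by the same factor at $\eta=\pm\infty$.

In the variable $x=2\eta$, both mode equations have wave number $q/2$ and a P\"oschl--Teller potential $-l(l+1)\,{\rm sech}^2x$, with $l=-1/2$ and $l=1/2$ respectively. The transmission probability is \cite{ll}
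\[
\frac{\sinh^2(\pi q/2)}{\sinh^2(\pi q/2)+\sin^2\pi l}=\tanh^2(\pi q/2).
\]
The transfer matrix therefore has singular values $\coth(\pi q/2)\pm1/\sinh(\pi q/2)$. For both $ah_{ij}$ and $a\,\delta\phi$ we conclude that
\begin{equation}\label{amp}
\tanh\frac{\pi q}4\le\frac{\mbox{outgoing amplitude}}{\mbox{incoming amplitude}}\le\coth\frac{\pi q}4 ,
\end{equation}
and both ends are attained for suitable phases. Scalar modes thus have exactly the same range of amplification as tensor modes.

\section{Coupling with a radiative fluid}

We now take $c>0$, of any size, and $M=\HH$. Equation (\ref{zeta}) has no friction term, so the expansion does not damp sound waves. What prevents shocks is their dispersion on hyperbolic space.

We use two known facts about $\Omega=\sqrt{-\Delta}$ on $\HH$. First, for $1<p<\infty$, both $\Omega$ and $(1-\Delta)^{1/2}$ are isomorphisms $W^{j+1,p}\to W^{j,p}$ \cite{anker}. Second, the operator $(1-\Delta)^{-1/2}e^{it\Omega}$ maps $L^{4/3}$ to $L^4$ with norm at most $C\cK(t)$, where
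\[
\cK(t)=\min\big(|t|^{-1/2},|t|^{-3/2}\big).
\]
This is the dispersive estimate of Anker and Pierfelice \cite{ap} in dimension $3$ with exponent $4$; see also \cite{mt}. Together the two facts give
\begin{equation}\label{disp}
\|e^{it\Omega}f\|_{W^{2,4}}\le C\cK(t)\,\|f\|_{W^{3,4/3}} .
\end{equation}
Let $r$ be the distance from a fixed point, and let $m=(\cosh r)^{3/5}$. Note that $m^{-1}\in L^4(\HH)$.

\begin{theorem}
Fix $c>0$, $\eta_i$ and $0<\kappa\le1/10$. There are $\eps_0,C>0$ such that admissible data on $\HH$ with
\[
\eps:=[mU]_4(\eta_i)+[m\zeta]_4(\eta_i)\le\eps_0
\]
develop into a complete bounce. The fluid remains smooth, and for all real $\eta$
\begin{equation}\label{rad}
N\le C\eps\,a^{\kappa-1},\qquad\sup_{\HH}\Big|\frac{\rho}{\bar\rho}-1\Big|\le\frac{C\eps}{(1+|\eta|)^{3/2}},
\end{equation}
where $\bar\rho=3c/a^4$ is the background density of radiation.
\end{theorem}

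\begin{proof}
We treat $t=\eta-\eta_i\ge0$; the other direction is identical. Constants may depend on $\eta_i$, so that $a\simeq e^t$. Put $\Theta=\|\partial\zeta\|_{W^{2,4}}$. Sobolev's inequality gives
\[
\|\partial\zeta\|_{W^{1,\infty}}\le C\Theta,\qquad\Theta\le C[\zeta]_4 .
\]
We work on the largest interval on which $N+[\zeta]_4<\delta$ and $\int_{\eta_i}^\eta(N+\Theta)<1$.

\emph{Step 1: energy.} Let $E$ and $\tilde E$ be the energies of Lemma 1 with $k=4$ for $u$ and $\zeta$. For $\zeta$ the lemma holds with exponent zero, because $-\Delta/3\ge1/3$. By (\ref{zeta}), $\|\zeta''\|_{L^\infty}\le C(N+\Theta)$, so the same bound holds for $\tilde A$ and $\partial\tilde A$. Also $\|\tilde A\|_4\le C(N+\tilde E)$ and $\|\tilde F\|_4\le CN$, with $N\le CE/a$. Therefore
\begin{align*}
E'&\le\big(\kappa+C(N+a^{-2})\big)E+Ca^{-1}\tilde E,\\
\tilde E'&\le C(N+\Theta)\tilde E+Ca^{-1}E .
\end{align*}
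The sum ${\mathcal E}=e^{-\kappa t}E+\tilde E$ satisfies ${\mathcal E}'\le C(N+\Theta+a^{\kappa-1}){\mathcal E}$. Hence
\begin{equation}\label{s1}
N\le C\eps a^{\kappa-1},\qquad[\zeta]_4\le C\eps .
\end{equation}

\emph{Step 2: localization of the metric perturbation.} The bounded weights $m_n=m/(1+m/n)$ satisfy $|\nabla_x\ln m_n|\le3/5$ and $|\nabla_x^jm_n|\le C_jm_n$, uniformly in $n$.

Split the data of a free wave by a partition of unity subordinate to the shells $|r-j|\le1$. After a time $t$, the $j$-th piece is supported in $|r-j|\le t+1$. There $m_n\le Ce^{3t/5}m_n|_{r=j}$, and each point lies in at most $2t+3$ of these supports. By (\ref{free}), the norm $[m_n\,\cdot\,]_3$ of a free wave therefore grows at most by a factor
\[
C(1+t)^{1/2}e^{(3/5+\kappa)t}\le C'e^{3t/4}.
\]
The same holds for solutions of $\zeta''=\Delta\zeta/3$.

Let $W=[m_nu]_3+[m_n\zeta]_3$, and let $G$ and $\tilde G$ be the right sides of (\ref{u}) and (\ref{zeta}). The space $H^3$ is an algebra. In the terms with second derivatives we put the weight on $A$ or $\tilde A$ and bound the other factor by (\ref{s1}). In every other term we put it on one factor of $J$, $u$ or $\partial\zeta$. This gives
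\[
\|m_nG\|_3+\|m_n\tilde G\|_3\le C(\eps+a^{-1})W .
\]
Duhamel's formula and Gr\"onwall's inequality yield $W\le C\eps e^{(3/4+C\eps)t}\le C'\eps a^{4/5}$ for small $\eps$. We let $n\to\infty$ and apply H\"older's inequality:
\begin{equation}\label{s2}
\|\tilde F\|_{W^{3,4/3}}\le C\|m^{-1}\|_{L^4}\|m\,\partial h\|_3\le C\eps a^{-1/5}.
\end{equation}

\emph{Step 3: dispersion.} Up to three spatial derivatives of $\tilde A\,\nabla_x\partial\zeta$ produce terms $\nabla_x^i\tilde A\cdot\nabla_x^{j+1}\partial\zeta$ with $i+j\le3$. If $j\le1$, the $L^{4/3}$ norm of such a term is at most $C\|\tilde A\|_3\Theta$. If $j\ge2$, then $i\le1$ and it is at most
\[
C\|\tilde A\|_{W^{1,4}}[\zeta]_4\le C(N+\Theta)[\zeta]_4 .
\]
With (\ref{s1}) and (\ref{s2}) we obtain
\[
\|\tilde G\|_{W^{3,4/3}}\le C\eps\,(\Theta+a^{-1/5}).
\]
The function $\xi=\zeta'+i\Omega\zeta/\sqrt3$ satisfies $\xi'=i\Omega\xi/\sqrt3+\tilde G$. Moreover $\Theta\le C\|\xi\|_{W^{2,4}}$ and $\|\xi(\eta_i)\|_{W^{3,4/3}}\le C\eps$. Regarding $\Theta$ as a function of $t$, we get from (\ref{disp})
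\[
\Theta(t)\le C\eps\,\cK(t)+C\eps\int_0^t\cK(t-s)\big(\Theta(s)+e^{-s/5}\big)\,ds .
\]
For $t\le1$ we use $\Theta\le C\eps$ instead. Splitting the integral at $s=t/2$ shows that
\[
\int_0^t\cK(t-s)(1+s)^{-3/2}ds\le C(1+t)^{-3/2}.
\]
So $\Theta_*=\sup_{s\le t}(1+s)^{3/2}\Theta(s)$ satisfies $\Theta_*\le C\eps+C\eps\Theta_*$. For small $\eps$,
\begin{equation}\label{s3}
\Theta\le C\eps(1+t)^{-3/2}.
\end{equation}

By (\ref{s1}) and (\ref{s3}), both $N+[\zeta]_4$ and $\int(N+\Theta)$ are $O(\eps)$. The solution is therefore global. It satisfies $Z=0$ by (\ref{yest}), and Lemma 2 applies. Finally $\rho/\bar\rho=Y^2=1+O(|h|+|\partial\zeta|)$, which gives (\ref{rad}).
\end{proof}

Admissible data are plentiful. At $\eta=0$, take $K=0$ and let $\phi$ and $\chi$ be constant on the slice. The momentum constraint is then trivial. For any small localized change of $\tilde\gamma$ and $\rho$, the Hamiltonian constraint is solved by $n(\phi)=(2\rho-R[\tilde\gamma])^{1/2}$.

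The proof used only that $a\simeq e^t$ and that $\cH^2-1$, $\cH'$ and $\bar\phi'$ are $O(a^{-2})$. For $\eta\ge\eta_i>0$, these properties also hold for the solution $\phi=0$, $a=\sqrt c\,\sinh\eta$. We thus have a result with no exotic matter in it.

\begin{corollary}
The open radiation Universe $a=\sqrt c\,\sinh\eta$ on $\HH$ is nonlinearly stable to the future under irrotational perturbations that are small at a time $\eta_i>0$ in the norm of Theorem 3. The perturbed solutions are smooth and future causally geodesically complete, and they obey {\rm(\ref{rad})} for $\eta\ge\eta_i$.
\end{corollary}

\section{Final comments}

We have shown that the repulsive phase of \cite{bfg} is classically stable. All sufficiently close solutions bounce, are free of singularities, and become homogeneous and isotropic in both time directions.

The growth found in \cite{bfg} does occur, but it does not come from the repulsion. Its rate is fixed by the operator $P$, which does not involve the sign of the scalar energy. For oscillating modes it is the blueshift $1/a$ of a wave in a contracting Universe. Holding the amplitude fixed while $\eta_i\to-\infty$ therefore amounts to sending in an infinitely strong wave. A small finite incoming wave crosses the bounce by Theorem 2, and to first order it comes out changed only by the factor (\ref{amp}). Nor is there a divergence at finite time when radiation is added. The linearizations of (\ref{U}) and (\ref{zeta}) have regular coefficients for all $\eta$, and Theorem 3 excludes a nonlinear divergence for small localized irrotational data.

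The results have definite limits. They concern small perturbations and negatively curved sections. The endpoint $\beta=1+\sigma$ is not covered. With radiation we need $M=\HH$ and an irrotational fluid, and the smallness condition depends on the initial time. Finally, the analysis is classical: it does not address the decay of the quantum vacuum into particles of positive and negative energy \cite{cline}.

\end{document}
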